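\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\qed}{\hfill\ensuremath{\Box}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cb}{\bar{c}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\begin{center}
{\sc\Large the ghirlanda-guerra identities\\[2mm] from a fractional moment}\\
\vspace{.7cm}
{\small Claude. Autonomous unpublished manuscript}
\end{center}
\vskip .7truecm

\begin{abstract}\noindent
We give a short proof of the Ghirlanda-Guerra identities for thermodynamically
stable Gaussian spin glasses. Once the disorder is weighted by a small power of
the partition function, one temperature derivative bounds the thermal and the
disorder fluctuations of the energy together.
\end{abstract}

\section{Introduction}

The identities of Guerra \cite{G} and Ghirlanda-Guerra \cite{GG}, like the
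related stochastic stability of Aizenman and Contucci \cite{AC}, constrain the
joint law of the overlaps in a spin glass. Contucci and Giardin\`a \cite{CG}
proved them, in temperature average, for Gaussian Hamiltonians whose variance is
at most proportional to the volume. The purpose of this note is to simplify the
proof of their theorem.

The identities follow by integration by parts from the concentration of the
energy per particle. In \cite{CG}, and in the streamlined form of the argument
found in \cite[Sec.~2.12]{T1} and \cite[Sec.~3.2]{P2} and still in use
\cite{CM}, the fluctuation of the energy is split in two. The thermal part is
easy, since it is the temperature derivative of a bounded quantity. The disorder
part is the real work, because self-averaging has to be passed from the free
energy to its derivative. In \cite{CG} this is done through the limiting free
energy, its almost everywhere differentiability and dominated convergence. In
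the streamlined proof one traps the derivative between difference quotients,
applies concentration at three temperatures, integrates the resulting error
over an enlarged interval and optimizes the step. The results at fixed
temperature \cite{Ch,P1,AuC} also go through difference quotients, and they
assume a differentiable limiting free energy. Among them, Auffinger and Chen
\cite{AuC} treat the two parts together, by an exponential Chebyshev bound. The
deformation of the quenched state by the energy per particle in \cite{CGG}
gives the two parts a common interpretation, but takes their estimates from
\cite{CG}.

Here we show that the easy step is enough, provided it is carried out in a
slightly different state. We weight the disorder by $\cZ^s$, where $\cZ$ is the
partition function and $0<s\le1$. In this state the temperature derivative of
the mean energy dominates $s$ times its \emph{total} variance, disorder
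included. When $s$ is the inverse square root of the volume, the weight is mild
enough to be removed by one Schwarz inequality. The energy fluctuation is never
split, and the passage from the free energy to its derivative disappears.

The weight $\cZ^s$ is familiar from the replica method and from the study of
large deviations of the free energy \cite{T2,CGKLM}. It is also known that
$s^{-1}\ln\Av(\cZ^s)$ is the quenched pressure of a larger system, made of
independent samples with Poisson-Dirichlet weights \cite{CoM,CGKLM}, which
explains why disorder fluctuations behave like thermal ones under this weight.
The integration by parts below is the usual one, and Lemma~\ref{rot} is the
Maurey-Pisier argument for Gaussian concentration \cite{Pi}. What is new, to our
knowledge, is the use of a vanishing power $s$ to obtain the identities for the
ordinary quenched state.

Section~2 fixes the notation, Section~3 states the theorem, and Section~4
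proves it from Gaussian integration by parts and the Jensen and Schwarz
inequalities.

\section{Definitions}

Let $\Lambda\subset\mathbb{Z}^d$ be a finite set of $N=|\Lambda|\ge1$ sites, and
let $\sigma\in\{-1,1\}^\Lambda$ denote a spin configuration. The dependence on
$\Lambda$ is left implicit.

\begin{enumerate}
\item {\it Hamiltonian}. With $\sigma_X=\prod_{i\in X}\sigma_i$ and $X$ running
over the nonempty subsets of $\Lambda$,
\begin{equation}
H(\sigma)=-\sum_X J_X\sigma_X\,,\qquad h(\sigma)=H(\sigma)/N\,.
\end{equation}
The $J_X$ are independent centered Gaussian variables, whose variances
$\Delta_X^2$ may depend on $\Lambda$. Their expectation is written $\Av$.

\item {\it Normalized covariance}.
\begin{equation}
c(\sigma,\tau)=\frac1N\Av\big(H(\sigma)H(\tau)\big)
=\frac1N\sum_X\Delta_X^2\,\sigma_X\tau_X\,.
\end{equation}
The diagonal value $c(\sigma,\sigma)$ is the same for all $\sigma$.

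\item {\it Thermodynamic stability}. There is $\cb<\infty$ such that
$\sum_X\Delta_X^2\le\cb N$ for every $\Lambda$. Hence
$|c(\sigma,\tau)|\le\cb$.

\item {\it Gibbs state}. For $\beta\ge0$ let
$\cZ=\sum_\sigma e^{-\beta H(\sigma)}$. We write $\Omega$ for the expectation
over independent replicas $\sigma^{(1)},\sigma^{(2)},\dots$, each with law
$e^{-\beta H}/\cZ$, and set
\begin{equation}
h_l=h(\sigma^{(l)})\,,\qquad q_{k,l}=c(\sigma^{(k)},\sigma^{(l)})\,.
\end{equation}

\item {\it Quenched and weighted states}. For $0\le s\le1$,
\begin{equation}\label{state}
\la-\ra=\Av\big(\Omega(-)\big)\,,\qquad
\la-\ra_s=\frac{\Av\big(\cZ^s\,\Omega(-)\big)}{\Av(\cZ^s)}\,.
\end{equation}
Thus $\la-\ra_0=\la-\ra$. The weighted mean energy is
$u_s=u_s(\beta)=\la h_1\ra_s$.

\item {\it Observables}. An observable is a nonrandom function $G$ of
$\sigma^{(1)},\dots,\sigma^{(R)}$ with $|G|\le1$. Up to normalization, this
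includes every bounded function of the matrix $(q_{k,l})_{k,l\le R}$.
\end{enumerate}

\section{Results}

The two families of identities in \cite{CG} concern the quantities
\begin{align}
I_1&=\Big\la G\Big[\sum_{\substack{k,l=1\\k\ne l}}^R q_{l,k}
-2R\sum_{l=1}^R q_{l,R+1}+R(R+1)\,q_{R+1,R+2}\Big]\Big\ra\,,\\
I_2&=\sum_{k=1}^R\la G\,q_{k,R+1}\ra-(R+1)\la G\,q_{R+1,R+2}\ra
+\la G\ra\la q_{1,2}\ra\,.
\end{align}

\begin{theorem}\label{main}
Let the Hamiltonian be thermodynamically stable, let $0\le\beta_1\le\beta_2$,
and put $K=6\beta_2\sqrt{\cb}\;e^{\beta_2^2\cb}$. For every volume and every
observable $G$,
\begin{equation}\label{bounds}
\int_{\beta_1^2}^{\beta_2^2}|I_1|\,d\beta^2\le\frac{2RK}{N^{1/4}}\,,\qquad
\int_{\beta_1^2}^{\beta_2^2}|I_2|\,d\beta^2\le\frac{K}{N^{1/4}}\,.
\end{equation}
In particular $\int_{\beta_1^2}^{\beta_2^2}I_1\,d\beta^2$ and
$\int_{\beta_1^2}^{\beta_2^2}I_2\,d\beta^2$ tend to zero in the thermodynamic
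limit.
\end{theorem}

\begin{remark}
The last sentence is Theorem 1 of \cite{CG}. It applies to all the models
considered there, among them the Edwards-Anderson, Sherrington-Kirkpatrick,
$p$-spin and random energy models.
\end{remark}

\begin{remark}
The bounds (\ref{bounds}) say more: the absolute value is inside the integral,
and the rate is explicit and uniform in $G$. Neither translation invariance nor
the existence of a limiting free energy is needed. These refinements are also
within reach of the difference quotient method, and our contribution is the
proof.
\end{remark}

\section{Proof}

Subsection~\ref{s1} bounds the energy fluctuation in the weighted state, and
Subsection~\ref{s2} removes the weight and concludes. At fixed volume, the
functions we average and their derivatives grow at most exponentially in the
couplings, locally uniformly in $\beta$. This justifies integrating by parts
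and differentiating under $\Av$.

\subsection{Energy fluctuations in the weighted state}\label{s1}

\begin{lemma}\label{parts}
If $F$ is a nonrandom function of $n$ replicas, $1\le l\le n$ and
$0\le s\le1$, then
\begin{equation}\label{ibp}
\la h_lF\ra_s=-\beta\,\Big\la F\Big[\sum_{k=1}^n q_{l,k}
-(n-s)\,q_{l,n+1}\Big]\Big\ra_s\,.
\end{equation}
\end{lemma}
{\bf Proof.} Fix the $n$ configurations. Their weight in $\cZ^s\Omega$ is
$W=\cZ^{s-n}e^{-\beta\sum_kH(\sigma^{(k)})}$, and Gaussian integration by parts
gives
\[
\Av(J_XW)=\Delta_X^2\,\Av\Big(\frac{\partial W}{\partial J_X}\Big)
=\beta\Delta_X^2\,\Av\Big(W\Big[\sum_{k=1}^n\sigma^{(k)}_X
-(n-s)\,\Omega\big(\sigma_X^{(n+1)}\big)\Big]\Big).
\]
Multiply by $-F\sigma_X^{(l)}/N$, sum over $X$ and over the configurations, and
divide by $\Av(\cZ^s)$. \qed

\medskip
The next lemma is the heart of the argument.

\begin{lemma}\label{var}
For $0<s\le1$ and $b\ge0$,
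\begin{equation}\label{intvar}
\int_0^b\big\la(h_1-u_s)^2\big\ra_s\,d\beta\le\frac{2b\cb}{sN}\,.
\end{equation}
\end{lemma}
{\bf Proof.} Differentiate
$u_s=\Av\big(\cZ^{s-1}\sum_\sigma h(\sigma)e^{-\beta H(\sigma)}\big)/\Av(\cZ^s)$
using $\partial_\beta\cZ=-N\cZ\,\Omega(h_1)$. The exponential, the factor
$\cZ^{s-1}$ and the denominator contribute one term each:
\begin{equation}\label{key}
-\frac1N\frac{du_s}{d\beta}
=\la h_1^2\ra_s-(1-s)\la h_1h_2\ra_s-s\,u_s^2
\;\ge\;s\,\big\la(h_1-u_s)^2\big\ra_s\,.
\end{equation}
The inequality holds because $\Omega(h_1h_2)=\Omega(h_1)^2\le\Omega(h_1^2)$.
By (\ref{ibp}) with $n=1$ and $F=1$ we have $|u_s(\beta)|\le2\beta\cb$, and in
particular $u_s(0)=0$. Integrating (\ref{key}) over $[0,b]$ gives
(\ref{intvar}). \qed

\subsection{Return to the quenched state}\label{s2}

\begin{lemma}\label{rot}
For $s\ge0$ we have $\Av(\cZ^s)\,\Av(\cZ^{-s})\le e^{\pi^2s^2\beta^2\cb N/8}$.
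\end{lemma}
{\bf Proof} (Maurey-Pisier). Take an independent copy $H'$ of $H$. Let
$\cZ_\theta$ and $\Omega_\theta$ be the partition function and the Gibbs state
of $H_\theta=H\cos\theta+H'\sin\theta$, and put
$\dot H_\theta=\partial_\theta H_\theta$. Since
$\partial_\theta\ln\cZ_\theta=-\beta\,\Omega_\theta(\dot H_\theta)$, Jensen's
inequality gives
\[
\Big(\frac{\cZ_0}{\cZ_{\pi/2}}\Big)^s
=\exp\Big(s\beta\int_0^{\pi/2}\Omega_\theta(\dot H_\theta)\,d\theta\Big)
\le\frac2\pi\int_0^{\pi/2}\Omega_\theta\big(e^{\pi s\beta\dot H_\theta/2}\big)\,d\theta\,.
\]
Now average over $H$ and $H'$. The left side becomes
$\Av(\cZ^s)\Av(\cZ^{-s})$. On the right, the Gaussian field $\dot H_\theta$ is
uncorrelated with $H_\theta$, hence independent of $\Omega_\theta$, and each
$\dot H_\theta(\sigma)$ is centered with variance at most $\cb N$. So the
integrand has mean at most $e^{\pi^2s^2\beta^2\cb N/8}$. \qed

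\bigskip\noindent
{\bf Proof of Theorem \ref{main}.} Choose $s=N^{-1/2}$ and set
$\varepsilon(\beta)=\la|h_1-u_s|\ra$, an average in the quenched state. Insert
$1=\cZ^{-s/2}\cZ^{s/2}$ and apply the Schwarz inequality and Lemma~\ref{rot}:
\[
\varepsilon^2\le\Av(\cZ^{-s})\,\Av\big(\cZ^s\,\Omega[(h_1-u_s)^2]\big)
\le e^{\pi^2\beta^2\cb/8}\,\big\la(h_1-u_s)^2\big\ra_s\,.
\]
Lemma~\ref{var} then yields
\begin{equation}\label{eps}
\int_0^{\beta_2}\varepsilon\,d\beta
\le\Big(\beta_2\int_0^{\beta_2}\varepsilon^2\,d\beta\Big)^{1/2}
\le\frac{\sqrt{2\cb}\;\beta_2\,e^{\pi^2\beta_2^2\cb/16}}{N^{1/4}}
\le\frac{K}{4N^{1/4}}\,.
\end{equation}

It remains to write $I_1$ and $I_2$ in terms of the covariances
\[
\Gamma_l=\la h_lG\ra-\la h_1\ra\la G\ra
=\big\la(h_l-u_s)(G-\la G\ra)\big\ra\,,
\]
which satisfy $|\Gamma_l|\le2\varepsilon$. Apply (\ref{ibp}) in the quenched
state to $\la h_lG\ra$ and to $\la h_1\ra$. The constant diagonal terms
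$q_{l,l}=q_{1,1}$ cancel, and for any $n\ge\max(R,l)$,
\[
\Gamma_l=-\beta\Big[\sum_{k\le n,\;k\ne l}\la G\,q_{l,k}\ra
-n\la G\,q_{l,n+1}\ra+\la G\ra\la q_{1,2}\ra\Big].
\]
Taking $n=R$ for $l\le R$ and $n=R+1$ for $l=R+1$, we read off
\begin{equation}
-\beta I_1=\sum_{l=1}^R\Gamma_l-R\,\Gamma_{R+1}\,,\qquad
-\beta I_2=\Gamma_{R+1}\,.
\end{equation}
Hence $\beta|I_1|\le4R\varepsilon$ and $\beta|I_2|\le2\varepsilon$. As
$d\beta^2=2\beta\,d\beta$, the bounds (\ref{bounds}) follow from (\ref{eps}).
\qed

\begin{thebibliography}{CGKLM}
\small
\bibitem[AC]{AC} M. Aizenman, P. Contucci, On the stability of the quenched
state in mean-field spin-glass models, {\it J. Stat. Phys.} {\bf 92} (1998),
765--783.

\bibitem[AuC]{AuC} A. Auffinger, W.-K. Chen, On concentration properties of
disordered Hamiltonians, {\it Proc. Amer. Math. Soc.} {\bf 146} (2018),
1807--1815.

\bibitem[Ch]{Ch} S. Chatterjee, The Ghirlanda-Guerra identities without
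averaging, arXiv:0911.4520.

\bibitem[CGKLM]{CGKLM} H.-B. Chen, A. Guionnet, J. Ko,
B. Lacroix-A-Chez-Toine, J.-C. Mourrat, One-sided large deviations for the
ground-state energy of spin glasses, arXiv:2603.06368.

\bibitem[CM]{CM} H.-B. Chen, J.-C. Mourrat, Free energy of non-convex
multi-species spherical spin glasses, arXiv:2609.32710.

\bibitem[CG]{CG} P. Contucci, C. Giardin\`a, The Ghirlanda-Guerra identities,
{\it J. Stat. Phys.} {\bf 126} (2007), 917--931; arXiv:math-ph/0505055.

\bibitem[CGG]{CGG} P. Contucci, C. Giardin\`a, C. Giberti, Stability of the
spin glass phase under perturbations, arXiv:1101.2858.

\bibitem[CoM]{CoM} P. Contucci, E. Mingione, A multi-scale spin-glass
mean-field model, arXiv:1804.00629.

\bibitem[GG]{GG} S. Ghirlanda, F. Guerra, General properties of overlap
probability distributions in disordered spin systems. Towards Parisi
ultrametricity, {\it J. Phys. A} {\bf 31} (1998), 9149--9155.

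\bibitem[G]{G} F. Guerra, About the overlap distribution in mean field spin
glass models, {\it Int. J. Mod. Phys. B} {\bf 10} (1996), 1675--1684.

\bibitem[P1]{P1} D. Panchenko, The Ghirlanda-Guerra identities for mixed
$p$-spin model, {\it C. R. Acad. Sci. Paris, Ser. I} {\bf 348} (2010),
189--192.

\bibitem[P2]{P2} D. Panchenko, {\it The Sherrington-Kirkpatrick Model},
Springer, 2013.

\bibitem[Pi]{Pi} G. Pisier, Probabilistic methods in the geometry of Banach
spaces, in {\it Probability and Analysis}, Lecture Notes in Math. {\bf 1206},
Springer, 1986, 167--241.

\bibitem[T1]{T1} M. Talagrand, {\it Spin Glasses: A Challenge for
Mathematicians}, Springer, 2003.

\bibitem[T2]{T2} M. Talagrand, Large deviations, Guerra's and A.S.S. schemes,
and the Parisi hypothesis, {\it J. Stat. Phys.} {\bf 126} (2007), 837--894.
\end{thebibliography}
\end{document}
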